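\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{center}
{\Large An Elementary Proof of the Central Limit Theorem for the Schott Type Statistic of Block Correlation Matrices}
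\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}
This paper deals with the Schott type statistic, which \citet{BHPZ} introduced to test whether $k$ high-dimensional sub-vectors of a normal vector are independent. They obtained its null limit from real second order freeness and the Weingarten calculus. We prove the same theorem, under the same hypotheses, in two elementary steps. Differentiating along a plane rotation gives an exact identity that involves only one row of each of $k$ random projections. The weak law of large numbers, applied to these rows, then yields the normal limit together with its variance. The proof quotes no result of random matrix theory and no concentration inequality, and it computes no moment of the statistic.

\section{Introduction}

Deciding whether several groups of normal variables are independent is one of the oldest problems of multivariate analysis. Its likelihood ratio solution goes back to \citet{Wilks}. When the number of variables is comparable to the sample size, the classical chi-square approximation fails, and the limit theory that replaces it usually comes from random matrices. For one test of this kind, we show that calculus and the law of large numbers are enough.

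We first fix the setting. Write $\ind{m}=\{1,\ldots,m\}$, and let $k\geq 2$ be fixed. Let $\bx=(\bx_1',\ldots,\bx_k')'$ be a normal vector whose $i$th part has dimension $p_i$ and mean $\boldsymbol{\mu}_i$, and put $p=p_1+\cdots+p_k$. Let $\Sigma_{ij}=\mathrm{Cov}(\bx_i,\bx_j)$, each $\Sigma_{ii}$ being positive definite. From $n$ independent copies $\bx(1),\ldots,\bx(n)$ one wishes to test
\[
\mathbf{H}_0:\ \Sigma_{ij}=0\ \text{ whenever } i\neq j
\]
in the regime
\begin{equation}\label{regime}
p_i=p_i(n),\qquad p_i/n\to y_i\in(0,1),\qquad i\in\ind{k},\qquad n\to\infty .
\end{equation}
The high-dimensional tests of \citet{JY} and \citet{JBZ} need $n$ to exceed $p$, or a partial sum of the $p_i$. \citet{BHPZ} removed this restriction with a block version of the statistic of \citet{Schott}. Their main result is the central limit theorem (CLT) stated as Theorem \ref{main} below.

Three routes to this CLT are available in the literature. The original proof applies the real second order freeness of \citet{MP} recursively to make the higher cumulants vanish, and finds the variance separately from the integration formulas of \citet{CS}. Secondly, \citet{BHXZ} deduce it from a much more general CLT for linear spectral statistics, which rests on Green functions, free subordination and contour integrals. Thirdly, one can condition on all blocks but one, and argue by induction from a normal approximation for $\tr(\mathbf{C}\bO\mathbf{D}\bO')$, with $\mathbf{C},\mathbf{D}$ fixed and $\bO$ Haar orthogonal. \citet{MM} prove such an approximation by a multivariate form of Stein's method, and \citet{Guo} proves one by comparing Weingarten expansions with the moments of a Gaussian quadratic form.

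The work of \citet{MM} is the closest to ours. The use of small rotations to reach a normal limit comes from \citet{Stein} and \citet{Meckes08}. The main task in that approach is to show that the squared gradient of the statistic is nearly constant, see \citet{Meckes09}. Here the squared gradient contains traces of products of four random projections. The general tools for controlling their fluctuation are Haar moments of order eight, or a Poincar\'e inequality on the orthogonal group. Our contribution is to avoid this estimate by symmetry. The proof has three parts.
\begin{itemize}
\item A plane rotation gives an integration by parts formula, in which the squared gradient can be replaced \emph{exactly} by the contribution of a single row (Lemma \ref{rotation}).
\item Apart from its diagonal entry, a row of a random projection is a rescaled Gaussian vector. So the law of large numbers evaluates this contribution (Lemma \ref{row}).
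\item The characteristic function therefore nearly solves the Gaussian differential equation. This way of concluding is due to \citet{Tikhomirov}.
\end{itemize}
The works above are cited for credit and comparison, and none of their results is used. Some of them reach further than we do: we treat neither other spectral statistics nor non-normal populations.

Section 2 recalls the block correlation matrix, and Section 3 states the theorem. Section 4 derives it from the two lemmas, which are proved in the Appendix. Since the test is unchanged, we refer to \citet{BHPZ} for simulations and a data example.

In what follows, $\bM(u,v)$ is the $(u,v)$ entry of a matrix $\bM$, the vectors $\be_u$ form the standard basis, and $|\cdot|$ is the Euclidean norm. A vector or matrix is \emph{standard Gaussian} if its entries are i.i.d.\ standard normal. Equality and convergence in law are written $\stackrel{d}{=}$ and $\Longrightarrow$. We set $N=n-1$ and take $n$ so large that $1\leq p_i<N$ for all $i$.

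\section{Sample block correlation matrix}

Let $\bX_i=[\bx_i(1)-\bar{\bx}_i,\ldots,\bx_i(n)-\bar{\bx}_i]$, where $\bar{\bx}_i$ is the sample mean of the $i$th part.

\begin{defn}[\citealp{BHPZ}]
The block correlation matrix is the $p\times p$ matrix
\[
\bB=\Big((\bX_i\bX_i')^{-1/2}\,\bX_i\bX_j'\,(\bX_j\bX_j')^{-1/2}\Big)_{i,j=1}^k .
\]
\end{defn}

The sample means are removed in the usual way. Choose an $n\times N$ matrix $\bH$ whose columns are an orthonormal basis of $\mathbf{1}^{\perp}$, where $\mathbf{1}=(1,\ldots,1)'$. Under $\mathbf{H}_0$ the uncentered data matrices are $\boldsymbol{\mu}_i\mathbf{1}'+\Sigma_{ii}^{1/2}\widetilde{\bG}_i$, with $\widetilde{\bG}_1,\ldots,\widetilde{\bG}_k$ independent and standard Gaussian. Centering is right multiplication by $\bH\bH'$. Hence
\begin{equation}\label{gauss}
\bX_i=\Sigma_{ii}^{1/2}\bG_i\bH',\qquad \bX_i\bX_j'=\Sigma_{ii}^{1/2}\bG_i\bG_j'\Sigma_{jj}^{1/2},
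\end{equation}
where the $\bG_i=\widetilde{\bG}_i\bH$ are independent standard Gaussian $p_i\times N$ matrices. Each $\bG_i$ has rank $p_i$ almost surely, so $\bB$ is well defined.

\section{Schott type statistic and its limiting law}

\begin{defn}[\citealp{BHPZ}]
The Schott type statistic is
\[
\boldsymbol{s}(\bB)=\frac12\tr\bB^2-\frac p2 .
\]
\end{defn}

The diagonal blocks of $\bB$ are identity matrices, so
\begin{equation}\label{pillai}
\boldsymbol{s}(\bB)=\sum_{i<j}\tr\big[(\bX_i\bX_i')^{-1}\bX_i\bX_j'(\bX_j\bX_j')^{-1}\bX_j\bX_i'\big].
\end{equation}
This is the sum of the squared sample canonical correlations over all pairs of blocks. The result to be proved is Theorem 1 of \citet{BHPZ}.

\begin{thm}\label{main}
Under $\mathbf{H}_0$ and \eqref{regime},
\[
\frac{\boldsymbol{s}(\bB)-a_n}{\sqrt{b_n}}\Longrightarrow N(0,1),
\]
where, with sums over ordered pairs,
\[
a_n=\frac12\sum_{i\neq j}\frac{p_ip_j}{n-1},\qquad
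b_n=\sum_{i\neq j}\frac{p_ip_j(n-1-p_i)(n-1-p_j)}{(n-1)^4}.
\]
\end{thm}

\section{Random projections and plane rotations}

We start, as the original proof does, by passing to projections. Set
\[
\bP_i=\bG_i'(\bG_i\bG_i')^{-1}\bG_i,\qquad \bA_i=\bP_i-\frac{p_i}{N}\bI_N,\qquad T=\boldsymbol{s}(\bB)-a_n .
\]
Thus $\bP_i$ is an orthogonal projection of rank $p_i$, and $\tr\bA_i=0$.

\begin{prop}\label{proj}
The $\bP_i$ are independent, and $\bO'\bP_i\bO\stackrel{d}{=}\bP_i$ for every fixed orthogonal matrix $\bO$. Moreover,
\begin{equation}\label{T}
T=\sum_{i<j}\tr(\bA_i\bA_j).
\end{equation}
\end{prop}

\begin{proof}
The $\bG_i$ are independent. Replacing $\bG_i$ by $\bG_i\bO$ preserves its law and turns $\bP_i$ into $\bO'\bP_i\bO$. When \eqref{gauss} is inserted into \eqref{pillai}, the factors $\Sigma_{ii}^{1/2}$ cancel and leave $\boldsymbol{s}(\bB)=\sum_{i<j}\tr(\bP_i\bP_j)$. Finally, $\tr(\bA_i\bA_j)=\tr(\bP_i\bP_j)-p_ip_j/N$.
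\end{proof}

For $j\in\ind{k}$, let $T_j$ be the value that \eqref{T} takes when $\bP_j$ is replaced by the coordinate projection $\bI_{p_j}\oplus\mathbf{0}$. Put
\[
\bM_j=\sum_{i\neq j}\bA_i,\qquad R_j=\frac{p_j}{N}\sum_{v=p_j+1}^{N}\bM_j(1,v)^2 .
\]
Note that $R_j$ depends only on the first row of $\bM_j$.

\begin{lem}\label{rotation}
We have $T_j\stackrel{d}{=}T$ for each $j$. For every continuously differentiable $f:\mathbb{R}\to\mathbb{C}$,
\[
\E[Tf(T)]=\sum_{j=1}^k\E[R_jf'(T_j)].
\]
\end{lem}

\begin{lem}\label{row}
Let $\sigma_j^2=y_j(1-y_j)\sum_{i\neq j}y_i(1-y_i)$. Then $\E|R_j-\sigma_j^2|\to0$.
\end{lem}

We postpone the proofs of the lemmas to the Appendix, and deduce the theorem now.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\sigma^2=\sum_j\sigma_j^2>0$, so that $b_n\to\sigma^2$. Let $\varepsilon_n=\sum_j\E|R_j-\sigma_j^2|$, which tends to $0$ by Lemma \ref{row}. By Lemma \ref{rotation},
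\begin{equation}\label{stein}
\big|\E[Tf(T)]-\sigma^2\E f'(T)\big|
=\Big|\sum_{j=1}^k\E\big[(R_j-\sigma_j^2)f'(T_j)\big]\Big|
\leq\varepsilon_n\sup|f'| .
\end{equation}
Take $f(x)=e^{\ii tx}$ and write $\varphi(t)=\E e^{\ii tT}$. As $T$ is bounded for each $n$, we have $\varphi'(t)=\ii\,\E[Te^{\ii tT}]$, and \eqref{stein} reads $|\varphi'(t)+\sigma^2t\varphi(t)|\leq\varepsilon_n|t|$. Since $\varphi(0)=1$,
\[
\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|
=\Big|\int_0^te^{-\sigma^2(t^2-r^2)/2}\big(\varphi'(r)+\sigma^2r\varphi(r)\big)\,dr\Big|
\leq\frac{\varepsilon_nt^2}{2}\to0 .
\]
By L\'evy's continuity theorem, $T\Longrightarrow N(0,\sigma^2)$. Hence $T/\sqrt{b_n}\Longrightarrow N(0,1)$.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{rotation}]
Fix $j$, and abbreviate $\bM=\bM_j$ and $m=p_j$. By Proposition \ref{proj}, the family $(\bA_i)_{i\neq j}$ is independent of $\bP_j$. Its joint law is unchanged when all its members are conjugated by the same orthogonal matrix.

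Since $\tr\bM=0$, we have $T=\tr(\bP_j\bM)+U$, where $U$ collects the terms of \eqref{T} that do not involve $\bA_j$. Such a conjugation leaves $U$ fixed. Conditioning on $\bP_j$ and passing to an orthonormal basis in which $\bP_j=\bI_m\oplus\mathbf{0}$, we therefore get
\begin{equation}\label{freeze}
\big(\tr(\bP_j\bM),\,T\big)\stackrel{d}{=}(S,\,T_j),\qquad\text{where}\quad S=\sum_{u\leq m}\bM(u,u),\quad T_j=S+U .
\end{equation}
In particular $T_j\stackrel{d}{=}T$.

Now fix $u\leq m<v$. Let $\bO_\theta$ be the rotation that fixes the other basis vectors and satisfies
\[
\bO_\theta\be_u=\cos\theta\,\be_u+\sin\theta\,\be_v,\qquad
\bO_\theta\be_v=-\sin\theta\,\be_u+\cos\theta\,\be_v .
\]
Replace $\bA_i$ by $\bO_\theta'\bA_i\bO_\theta$ for all $i\neq j$, so that $\bM$ becomes $\bO_\theta'\bM\bO_\theta$. Then $U$ does not move, and the only term of $S$ that moves is $\bM(u,u)$. At $\theta=0$,
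\[
\frac{d}{d\theta}T_j=\frac{d}{d\theta}\bM(u,u)=2\bM(u,v),\qquad
\frac{d}{d\theta}\bM(u,v)=\bM(v,v)-\bM(u,u).
\]
By invariance, $\E[\bM(u,v)f(T_j)]$ does not depend on $\theta$. For fixed $n$, the integrand and its derivative in $\theta$ are bounded, so we may differentiate under the expectation. This gives
\[
\E\big[(\bM(u,u)-\bM(v,v))f(T_j)\big]=2\,\E\big[\bM(u,v)^2f'(T_j)\big].
\]

Sum this over all $u\leq m<v$. On the left, $\sum_{v>m}\bM(v,v)=-S$, so the differences add up to $(N-m)S+mS=NS$. On the right, each $u\leq m$ contributes the same amount as $u=1$. Indeed, exchanging the coordinates $1$ and $u$ preserves both the law of $(\bA_i)_{i\neq j}$ and the value of $T_j$. Thus
\[
N\,\E[Sf(T_j)]=2m\,\E\Big[\sum_{v>m}\bM(1,v)^2f'(T_j)\Big]=2N\,\E[R_jf'(T_j)].
\]
By \eqref{freeze}, this says that $\E[\tr(\bP_j\bM_j)f(T)]=2\,\E[R_jf'(T_j)]$. It remains to sum over $j$, using $\sum_j\tr(\bP_j\bM_j)=\sum_j\tr(\bA_j\bM_j)=2T$.
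\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{row}]
Split the first row of $\bP_i$ into $\xi_i=\bP_i(1,1)$ and the vector $\bw_i=(\bP_i(1,v))_{v=2}^N$. We determine the length of $\bw_i$ and then its direction.

The $(1,1)$ entry of the equation $\bP_i^2=\bP_i$ gives $|\bw_i|^2=\xi_i(1-\xi_i)$. By invariance, $\be'\bP_i\be$ has the law of $\xi_i$ for every unit vector $\be$. It therefore has this law also for $\be=\bg/|\bg|$, where $\bg$ is standard Gaussian in $\mathbb{R}^N$ and independent of $\bP_i$. Conditioning on $\bP_i$ and diagonalizing it, we find
\begin{equation}\label{beta}
\xi_i\stackrel{d}{=}\frac{g_1^2+\cdots+g_{p_i}^2}{g_1^2+\cdots+g_N^2}.
\end{equation}
By the law of large numbers, $|\bw_i|^2\to y_i(1-y_i)$ in probability.

Conjugating $\bP_i$ by $1\oplus\bO$ sends $\bw_i$ to $\bO'\bw_i$. So the independent vectors $\bw_i$ are spherically symmetric, and they have the same joint law as the vectors $|\bw_i|\,\bg_i/|\bg_i|$. Here the $\bg_i=(g_{iv})_{v=2}^N$ are standard Gaussian, independent of one another and of all the $\bw_i$. For $v>p_j$ we have $\bM_j(1,v)=\sum_{i\neq j}\bP_i(1,v)$, whence
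\[
R_j\stackrel{d}{=}\frac{p_j}{N}\sum_{i\neq j}\sum_{\ell\neq j}|\bw_i|\,|\bw_\ell|\,
\frac{\sum_{v>p_j}g_{iv}g_{\ell v}}{|\bg_i|\,|\bg_\ell|}.
\]
By the law of large numbers again, the last fraction converges in probability to $1-y_j$ if $i=\ell$, and to $0$ if $i\neq\ell$. Hence $R_j\to\sigma_j^2$ in probability. Since $0\leq R_j\leq(\sum_i|\bw_i|)^2\leq k^2$, the convergence also holds in $L^1$.
\end{proof}

This completes the proof of Theorem \ref{main}. We close with a by-product that was not needed for it.

\begin{rmk}
The same argument gives the first two moments exactly. Lemma \ref{rotation} with $f(x)=1$ and $f(x)=x$ gives $\E T=0$ and $\E T^2=\sum_j\E R_j$. The $\bw_i$ are independent and spherically symmetric, so
\[
\E R_j=\frac{p_j}{N}\cdot\frac{N-p_j}{N-1}\sum_{i\neq j}\E|\bw_i|^2 .
\]
By \eqref{beta}, $\xi_i$ has the Beta$(p_i/2,(N-p_i)/2)$ law, so that $\E|\bw_i|^2=p_i(N-p_i)/(N(N+2))$. Therefore
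\[
\E\,\boldsymbol{s}(\bB)=a_n,\qquad \mathrm{Var}\,\boldsymbol{s}(\bB)=\frac{(n-1)^2}{(n-2)(n+1)}\,b_n .
\]
This recovers Lemma 1 of \citet{BHPZ}, with no remainder term.
\end{rmk}

\begin{thebibliography}{99}

\bibitem[Bao et~al.(2014)]{BHPZ}
Bao, Z., Hu, J., Pan, G. and Zhou, W. (2014). Test of independence for high-dimensional random vectors based on block correlation matrices. arXiv:1410.5082. Published, with a modified title, in \emph{Electron. J. Stat.} \textbf{11} (2017), 1527--1548. Numbering refers to the arXiv version.

\bibitem[Bao et~al.(2024)]{BHXZ}
Bao, Z., Hu, J., Xu, X. and Zhang, X. (2024). Spectral statistics of sample block correlation matrices. \emph{Ann. Statist.} \textbf{52}, no.~5. arXiv:2207.06107.

\bibitem[Collins and \'Sniady(2006)]{CS}
Collins, B. and \'Sniady, P. (2006). Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} \textbf{264}, 773--795.

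\bibitem[Guo(2026)]{Guo}
Guo, J. (2026). Conditional Gaussian limits and character laws for randomized symmetric-group representations. arXiv:2611.16154.

\bibitem[Jiang et~al.(2013)]{JBZ}
Jiang, D., Bai, Z. and Zheng, S. (2013). Testing the independence of sets of large-dimensional variables. \emph{Sci. China Math.} \textbf{56}, 135--147.

\bibitem[Jiang and Yang(2013)]{JY}
Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} \textbf{41}, 2029--2074.

\bibitem[Meckes(2008)]{Meckes08}
Meckes, E. (2008). Linear functions on the classical matrix groups. \emph{Trans. Amer. Math. Soc.} \textbf{360}, 5355--5366.

\bibitem[Meckes(2009)]{Meckes09}
Meckes, E. (2009). On the approximate normality of eigenfunctions of the Laplacian. \emph{Trans. Amer. Math. Soc.} \textbf{361}, 5377--5399.

\bibitem[Meckes and Meckes(2017)]{MM}
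Meckes, E. S. and Meckes, M. W. (2017). Random matrices with prescribed eigenvalues and expectation values for random quantum states. arXiv:1711.02710.

\bibitem[Mingo and Popa(2013)]{MP}
Mingo, J. A. and Popa, M. (2013). Real second order freeness and Haar orthogonal matrices. \emph{J. Math. Phys.} \textbf{54}, 051701.

\bibitem[Schott(2005)]{Schott}
Schott, J. R. (2005). Testing for complete independence in high dimensions. \emph{Biometrika} \textbf{92}, 951--956.

\bibitem[Stein(1995)]{Stein}
Stein, C. (1995). The accuracy of the normal approximation to the distribution of the traces of powers of random orthogonal matrices. Technical Report 470, Department of Statistics, Stanford University.

\bibitem[Tikhomirov(1980)]{Tikhomirov}
Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} \textbf{25}, 790--809.

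\bibitem[Wilks(1935)]{Wilks}
Wilks, S. S. (1935). On the independence of $k$ sets of normally distributed statistical variables. \emph{Econometrica} \textbf{3}, 309--326.

\end{thebibliography}

\end{document}
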